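\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{\bf The Erd\H{o}s--Lov\'asz problem for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-covering number of a $t$-intersecting family of $k$-subspaces of $\mathbb F_q^n$ is the least dimension of a subspace that meets every member in dimension at least $t$. It lies between $t$ and $k$. For all but finitely many pairs $(q,k)$, and for all $t$ and $n$, we prove that a largest family with $t$-covering number $k$ consists of the $k$-subspaces of a $(2k-t)$-subspace. This solves the vector space version of the Erd\H{o}s--Lov\'asz problem over every finite field, apart from finitely many cases. With finitely many exceptions again, we determine the largest families with $t$-covering number at least $s$ for every $s>\max\{t,k-t\}$. For $k\le 2t$ this covers all values of the $t$-covering number.
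\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} and the Hilton--Milner theorem \cite{HM} are the first two cases of one question: how large can an intersecting family of $k$-sets be if it cannot be pierced by fewer than $s$ points? Their versions for $t$-intersecting families were settled by Ahlswede and Khachatrian \cite{AK96,AK97}. The question becomes much harder as $s$ grows; see \cite{FW26} for $s=3$. The last case, $s=k$, is the problem of Erd\H{o}s and Lov\'asz \cite{EL}. They proved the upper bound $k^k$ and constructed families far larger than the family of all $k$-subsets of a $(2k-1)$-set. Both bounds have been improved \cite{FOT,Zak}, but no exact answer is known.

We study this question for subspaces. Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$, and let $\gb Vk$ be the set of its $k$-subspaces. A subspace $T$ is a \emph{$t$-cover} of a family $\cF$ of subspaces if $\dim(T\cap F)\ge t$ for all $F\in\cF$. The family is \emph{$t$-intersecting} if each of its members is a $t$-cover of it. The \emph{$t$-covering number} $\tau_t(\cF)$ is the least dimension of a $t$-cover. Thus $t\le\tau_t(\cF)\le k$ for a non-empty $t$-intersecting family $\cF\subseteq\gb Vk$.

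Fix $s$ and ask for the largest such families with $\tau_t(\cF)\ge s$. The case $s=t$ is the Erd\H{o}s--Ko--Rado theorem for vector spaces \cite{Hsieh,FW86,Tanaka}. The case $s=t+1$ was studied in \cite{BBC,CLWZ} and elsewhere, and was recently completed by Liu, Lv, Wang and Wen \cite{LLWW}. For a subspace $Z$ of dimension $t+2i$, where $0\le i\le k-t$, put
\[
\cA(Z)=\Big\{F\in\gb Vk:\dim(F\cap Z)\ge t+i\Big\}.
\]
This family is $t$-intersecting. If $i=k-t$, it is just $\gb Zk$.

\begin{Theorem}[\cite{LLWW}]\label{thm:LLWW}
Let $t+2\le k\le 2t$ and $n\ge 2k+1$. Every largest $t$-intersecting family $\cF\subseteq\gb Vk$ with $\tau_t(\cF)\ge t+1$ equals $\cA(Z)$ for some $Z\in\gb V{t+2}$.
\end{Theorem}

The full result of \cite{LLWW} also treats $k\ge2t+1$, where a family of Hilton--Milner type enters. Less is known for larger $s$. For $s=k$ the natural candidate is $\gb Zk$ with $\dim Z=2k-t$. It is optimal when $k=t+2$ \cite[Lemma 2.9]{LLWW}, and when $t=1$ and $q$ is large in terms of $k$ \cite{GLW}. In general, the branching argument of Erd\H{o}s and Lov\'asz gives the upper bound $\gb kt\gb{k-t+1}{1}^{k-t}$; see \cite{BBC,IK,LLWW}. This exceeds the size of the candidate by a factor of order $(q/(q-1))^{k-t}$, which is exponentially large over any fixed field.

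Our first result shows that, in contrast with the case of sets, the natural candidate is optimal.

\begin{Theorem}\label{thm:EL}
The following holds for all but finitely many pairs $(q,k)$. Let $1\le t<k$ and $n\ge 2k-t$. If $\cF\subseteq\gb Vk$ is $t$-intersecting and $\tau_t(\cF)=k$, then
\[
|\cF|\le\gb{2k-t}{k},
\]
with equality if and only if $\cF=\gb Zk$ for some $Z\in\gb V{2k-t}$.
\end{Theorem}

Our second result treats other values of the $t$-covering number. We assume $n\ge2k+1$, since for $2k-t\le n\le 2k$ the family in Theorem \ref{thm:EL} is already a largest $t$-intersecting family \cite{FW86}.

\begin{Theorem}\label{thm:main}
The following holds for all but finitely many pairs $(q,k)$. Let $1\le t<s\le k$ and $n\ge 2k+1$, and suppose that
\begin{equation}\label{eq:range}
s>k-t\qquad\text{or}\qquad (s-t)(t-1)>(k-s)(n-2k).
\end{equation}
Then every largest $t$-intersecting family $\cF\subseteq\gb Vk$ with $\tau_t(\cF)\ge s$ equals $\cA(Z)$ for a subspace $Z$ of dimension $2s-t$ or $2k-t$.
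\end{Theorem}

In both theorems the finite set of exceptions does not depend on $n$, $t$ or $s$. We have not computed it. If $k\le 2t$, then \eqref{eq:range} holds for every $s>t$, so Theorem \ref{thm:main} extends Theorem \ref{thm:LLWW} to all covering numbers.

Condition \eqref{eq:range} is close to necessary. For $X\subseteq M$ with $\dim X=t$ and $\dim M=k+s-t$, the family
\[
\Big\{F\in\gb Vk: X\subseteq F,\ \dim(F\cap M)\ge s\Big\}\cup\gb Mk
\]
is $t$-intersecting, has $t$-covering number $s$, and has at least $q^{(s-t)(k-t)+(k-s)(n-k)}$ members. By \eqref{eq:kappa} below, it is larger than both families in Theorem \ref{thm:main} if $q\ge17$, $s<k-t$ and $(s-t)t<(k-s)(n-2k)$. We do not determine the maximum outside the range \eqref{eq:range}.

The main step is a stability theorem, Theorem \ref{thm:stab}, which removes the exponential loss from the branching argument. We first project the family into a space of dimension $2k-t+O(\log k)$. An entropy argument then shows that, once a few random vectors of a random member are known, a further random vector is almost uniform on a subspace. Finally, a randomized branching argument shows that two members meet mostly in points that are typical for these distributions. This forces the subspace to have dimension $2k-t$.

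Section \ref{sec:tools} introduces critical families and the peeling procedure. The stability theorem is proved in Section \ref{sec:stab}, and Theorems \ref{thm:EL} and \ref{thm:main} in Section \ref{sec:proofs}. Appendix \ref{sec:app} contains the estimates for Gaussian coefficients used in Section \ref{sec:proofs}.

\section{Critical families and peeling procedure}\label{sec:tools}

Throughout, $r=k-t$ and $[a]=\gb a1$. A \emph{point} is a $1$-subspace, and two subspaces \emph{meet} if they share a point. Since $\prod_{h\ge1}(1-q^{-h})>1/4$, we have
\[
q^{b(a-b)}\le\gb ab\le 4q^{b(a-b)},\qquad [a]\le 2q^{a-1}.
\]
We write $\cF[S]$ for the set of members of $\cF$ that contain $S$, and put $\cF[\cS]=\bigcup_{S\in\cS}\cF[S]$. The maximum of $|\cF[S]|$ over all $i$-subspaces $S$ is denoted by $\Delta_i(\cF)$.

\begin{Lemma}\label{lem:witness}
Let $\cS$ be a $t$-intersecting family of subspaces of dimension at most $t+r$. If $S$ is not a $t$-cover of $\cS$, then some subspace $G$ with $\dim G\le r+1$ and $G\cap S=0$ meets every member of $\cS$.
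\end{Lemma}

\begin{proof}
Take $G_0\in\cS$ with $\dim(G_0\cap S)<t$. Let $G$ be a subspace of codimension $t-1$ in $G_0$ with $G\cap S=0$.
\end{proof}

Every member through $S$ then contains $S+x$ for one of the at most $[r+1]$ points $x$ of $G$. Hence a $t$-intersecting family $\cF\subseteq\gb Vk$ satisfies
\begin{align}
|\cF[S]|&\le[r+1]\gb{n-\dim S-1}{k-\dim S-1}&&\text{if $S$ is not a $t$-cover of $\cF$},\label{eq:noncover}\\
|\cF[S]|&\le[r+1]^{s-\dim S}\gb{n-s}{k-s}&&\text{if $\dim S\le s\le\tau_t(\cF)$}.\label{eq:small}
\end{align}

We call $\cX\subseteq\gb Vk$ \emph{$r$-critical} if, for every hyperplane $L$ of every member, some subspace $G$ with $\dim G\le r+1$ and $G\cap L=0$ meets every member of $\cX$. By Lemma \ref{lem:witness}, a $t$-intersecting family with $t$-covering number $k$ is $r$-critical. The property passes to subfamilies, and to the quotient families $\{A/T:A\in\cX[T]\}$ with $\dim T<k$. The branching step above gives
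\begin{equation}\label{eq:deg}
\Delta_i(\cX)\le[r+1]\,\Delta_{i+1}(\cX),\qquad \Delta_i(\cX)\le[r+1]^{k-i}\qquad(0\le i<k).
\end{equation}

The next lemma is the peeling procedure of Kupavskii and Zakharov \cite{KZ}, in the form used for subspaces in \cite{IK,LLWW}.

\begin{Lemma}\label{lem:peel}
For every $t$-intersecting family $\cF\subseteq\gb Vk$ there are families $\cX_i\subseteq\gb V{t+i}$, $0\le i\le r$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\cF=\bigcup_i\cF[\cX_i]$ and $\cX_r\subseteq\cF$.
\item[\rm(ii)] $\cX_i$ is $t$-intersecting and $i$-critical. In particular, $|\cX_0|\le1$.
\item[\rm(iii)] If $\cX_h\ne\emptyset$ for some $h<i$, then $\cX_i$ has a $t$-cover of dimension less than $t+i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Start with $\cS=\cF$, and do the following for $i=r,r-1,\dots,0$. As long as some member of $\cS$ has a proper subspace that is a $t$-cover of $\cS$, replace the member by that subspace. Then move all members of dimension $t+i$ from $\cS$ to $\cX_i$.

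The family $\cS$ stays $t$-intersecting, and (i) is clear. Lemma \ref{lem:witness} gives (ii). Any member left in $\cS$ after the removal of $\cX_i$ is a cover as required in (iii).
\end{proof}

A dense family in $\gb Zk$ has few $t$-covers apart from those forced by their dimension.

\begin{Lemma}\label{lem:dense}
Let $\dim Z=k+i$, where $1\le i\le 2k$ and $1\le t\le k$.
\begin{itemize}
\item[\rm(i)] If $R\subseteq Z$ and $\dim R<t+i$, then the proportion of $A\in\gb Zk$ with $\dim(A\cap R)\ge t$ is at most $\min\{3/4,\,2q^{-t}\}$.
\item[\rm(ii)] For every $\alpha>0$ there is $C=C(\alpha)$ with the following property. If $\cC\subseteq\gb Zk$ has density at least $\alpha$, then $\cC$ has at most $q^{Ck}$ $t$-covers $R\subseteq Z$ with $\dim R<t+i$, and all of them satisfy $\dim R\ge t+i-C$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\phi\colon Z\to\mathbb F_q^i$ be a uniformly random linear map. Conditioned on $\phi$ being onto, $\ker\phi$ is uniform in $\gb Zk$.

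(i) We may assume that $\dim R=t+i-1$. If $\phi|_R$ is onto, then $\dim(R\cap\ker\phi)=t-1$. This event has probability $\prod_{h=t}^{t+i-1}(1-q^{-h})\ge\max\{1/4,\,1-2q^{-t}\}$.

(ii) Let $\cE$ be the set of $i$-subspaces of $Z$ that meet every member of $\cC$. We first show that $|\cE|\le q^{O_\alpha(k)}$. Assume $\cE\neq\emptyset$, and let $X$ be the proportion of $E\in\cE$ on which $\phi$ is injective. Put $p_c=\prod_{h=1}^c(1-q^{-h})$. Then $\E X=p_i\ge1/4$. Also $X=0$ whenever $\ker\phi\in\cC$, which has probability at least $\alpha/4$. So $\operatorname{Var}X\ge\alpha/64$.

If $\dim(E\cap E')=i-c$, then $\phi$ is injective on both $E$ and $E'$ with probability $p_ip_c$. The covariance of these two events is $p_i(p_c-p_i)\le 2^{-c}$. Thus the average of $2^{-c}$ over all pairs from $\cE$ is at least $\alpha/64$. Hence some $E$ has $c\le c_0:=\lceil\log_2(128/\alpha)\rceil$ with at least $\alpha|\cE|/128$ members $E'$. There are at most $q^{2c_0(k+i)}$ such subspaces $E'$, and the bound on $|\cE|$ follows.

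Now let $R$ be a $t$-cover of $\cC$ of dimension $t+i-d$, where $d\ge1$. By (i), $t=O_\alpha(1)$. A subspace $R_0$ of codimension $t-1$ in $R$ meets every member of $\cC$. So $\cE$ contains all $\gb{k+d-1}{d-1}\ge q^{(d-1)k}$ of the $i$-subspaces through $R_0$, and $d=O_\alpha(1)$. Finally, $R$ is obtained from a member of $\cE$ by imposing $d-1$ linear equations and adding $t-1$ vectors. This leaves $q^{O_\alpha(k)}$ possibilities.
\end{proof}

We shall also branch over random sets of points.

\begin{Lemma}\label{lem:branch}
Let $\cX\subseteq\gb Vk$ be $r$-critical, let $\Lambda$ be a random set of points, and let $1\le m\le k$ and $\theta>0$. Then all but at most $(\E|\Lambda|/\theta)^m[r+1]^{k-m}$ members $A\in\cX$ contain a subspace $S(A)$ of dimension less than $m$ such that
\[
\PP\big(\Lambda\text{ contains a point of $A$ outside $S(A)$}\big)<\theta .
\]
\end{Lemma}

\begin{proof}
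Let $\Lambda_1,\dots,\Lambda_m$ be independent copies of $\Lambda$. If $A$ has no such subspace, then with probability at least $\theta^m$ we can successively choose linearly independent points $x_h\in\Lambda_h$ inside $A$. By \eqref{eq:deg}, at most $|\Lambda_1|\cdots|\Lambda_m|\,[r+1]^{k-m}$ members contain such a sequence. Take expectations.
\end{proof}

The last tool is a special case of the known principle that almost idempotent measures are close to uniform measures on subgroups; compare \cite{Fournier}. Write $u_M$ for the uniform distribution on the vectors of a subspace $M$, and $\|\cdot\|$ for the $\ell^1$-norm.

\begin{Lemma}\label{lem:idem}
Let $\mu$ be the distribution of a uniformly random vector of a random subspace $A$ of $V$. If $\|\mu*\mu-\mu\|\le\eta\le1/100$, then $\|\mu-u_M\|\le4\eta$ for some subspace $M$.
\end{Lemma}

\begin{proof}
Let $\delta$ be the unit mass at $0$, and put $w=2\mu-\delta$. Then $\|w\|\le3$ and $w*w=\delta+z$ with $\|z\|\le4\eta$. Define $(\delta+z)^{-1/2}$ by the binomial series in the convolution algebra, and put $e=\frac12\big(\delta+w*(\delta+z)^{-1/2}\big)$. Then $e*e=e$ and
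\[
\|e-\mu\|\le\tfrac32\big((1-4\eta)^{-1/2}-1\big)\le4\eta .
\]
Index the characters of $V$ by the linear functionals $\xi$. Then $\hat e(\xi)\in\{0,1\}$, and $\hat\mu(\xi)=\PP(\xi|_A=0)$ differs from $\hat e(\xi)$ by at most $0.04$. If $\hat e(\xi)=\hat e(\xi')=1$, then any linear combination of $\xi$ and $\xi'$ vanishes on $A$ with probability at least $0.92$. Hence $\{\xi:\hat e(\xi)=1\}$ is a subspace, and $e=u_M$ for its annihilator $M$.
\end{proof}

\section{Stability of critical families}\label{sec:stab}

\begin{Theorem}\label{thm:stab}
For every $\varepsilon>0$, the following holds for all but finitely many pairs $(q,k)$. Let $1\le t<k$ and $n\ge k+r$, and let $\cX\subseteq\gb Vk$ be $t$-intersecting and $r$-critical. Then at least one of the following holds.
\begin{itemize}
\item[\rm(i)] Some $(k+r)$-subspace contains all but at most $\varepsilon q^{rk}$ members of $\cX$.
\item[\rm(ii)] $(q,t)=(2,1)$ and $|\cX|\le(1+\varepsilon)2^{rk}$.
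\end{itemize}
\end{Theorem}

Together with \eqref{eq:deg} for the exceptional pairs, the theorem gives an absolute constant $C_0$ such that, for all parameters,
\begin{equation}\label{eq:layer}
|\cX|\le C_0\,q^{rk}.
\end{equation}
We prove the theorem first for $t=1$ and then for $t\ge2$, so we may use \eqref{eq:layer} for $t=1$ when treating $t\ge2$. This is needed only in Lemma \ref{lem:pair}.

Suppose that the theorem fails for some $\varepsilon$, and take a sequence of counterexamples with $q+k\to\infty$. Asymptotic notation refers to this sequence, and \emph{whp} means with probability $1-o(1)$. We pass to subsequences freely, so any given non-negative quantity may be assumed to be either $o(1)$ or $\Omega(1)$. Note that $|\cX|=\Omega(q^{rk})$. For a contradiction, it suffices to find a $(k+r)$-subspace containing all but $o(q^{rk})$ members.

We may assume that $q/r\to\infty$, or $t-r\to\infty$, or
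\begin{equation}\label{eq:core}
r\to\infty,\qquad q=O(r),\qquad k\le 2r+O(1).
\end{equation}
The first two cases follow by direct counting, along the lines of \cite[Lemmas 2.8 and 2.3]{LLWW}.

\subsection{$q/r\to\infty$}

Here $[r+1]^h=O(q^{rh})$ for $h\le r$. Choose a $(k-1)$-subspace $L$ with $|\cX[L]|=\Delta_{k-1}(\cX)$. Let $M$ be the sum of the members through $L$, and put $b=\dim(M/L)$. Then $\Delta_{k-1}(\cX)\le[b]$.

At most $\gb{k-1}t[r+1]^r=O(q^{rk-t})$ members meet $L$ in dimension at least $t$. Any other member $B$ has $\dim(B\cap L)=t-1$. For such $B$, every $A\in\cX[L]$ equals $L+(A\cap B)$. Thus $M\subseteq L+B$, and so $b\le r+1$ and $\dim(B\cap M)=b+t-1$.

If $b=r+1$, then these members lie in $M$, which has dimension $k+r$. If $b\le r$, then by \eqref{eq:deg} their number is at most
\[
\gb{k+b-1}{b+t-1}[r+1]^{r-b}[b]=O(q^{rk-r+b-1})=o(q^{rk}).
\]
Either way we have a contradiction.

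\subsection{$t-r\to\infty$}

If $\cX$ is $(t+1)$-intersecting, then $|\cX|\le\gb k{t+1}[r+1]^{r-1}\le2^{r+1}q^{rk-t-1}=o(q^{rk})$. So there are members $B_0,B_1$ whose intersection $I$ has dimension $t$.

Let $B\in\cX$ and $\dim(B\cap I)=t-h$. Then $B$ contains $t$-subspaces $X_0\subseteq B_0$ and $X_1\subseteq B_1$ with $X_0\cap I=X_1\cap I=B\cap I$. Their sum has dimension $t+h$, so $h\le r$. If $h=r$, then $B$ lies in the $(k+r)$-subspace $B_0+B_1$. The number of members with $h<r$ is at most
\[
\sum_{h<r}\gb th\,q^{2h^2}\gb rh^2[r+1]^{r-h}\le64\,q^{rk}\sum_{h<r}\big(2q^{h-t}\big)^{r-h}=o(q^{rk}),
\]
which is again a contradiction.

\subsection{The remaining range}

From now on we assume \eqref{eq:core}. Our goal is the following statement.
\begin{equation}\label{eq:goal}
\text{Some $(k+r)$-subspace contains all but $o(|\cX|)$ members of $\cX$.}
\end{equation}
It implies $|\cX|=O(q^{rk})$, and so gives the desired contradiction. Let $\ell$ be the least integer with $q^\ell\ge k^2$. Note that $\ell\log q=O(\log k)$.

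\begin{Lemma}\label{lem:proj}
It suffices to prove \eqref{eq:goal} when $n=k+r+\ell$.
\end{Lemma}

\begin{proof}
Let $A\in\cX$. In the definition of criticality, $G$ meets $A$ in exactly one point. So we can successively choose subspaces $G_1,\dots,G_k$ of dimension at most $r+1$, each meeting every member of $\cX$, such that the intersections $A\cap G_h$ are points that span $A$. We have $\dim(A+G_h)\le k+r$.

Let $\pi\colon V\to\mathbb F_q^{k+r+\ell}$ be a uniformly random linear map. It fails to be injective on a given subspace of dimension at most $k+r+1$ with probability at most $2/k^2$. Call $A$ \emph{good} if $\pi$ is injective on every $A+G_h$. Call a quadruple of members \emph{bad} if their sum has dimension greater than $k+r$ but its image does not. Fix $\pi$ such that a proportion $1-o(1)$ of the members are good and a proportion $o(1)$ of the quadruples are bad. Let $\cX'$ be the set of images of good members.

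If $A$ is good, then $\pi A\cap\pi G_h=\pi(A\cap G_h)$. Suppose that $\pi B=\pi A$ for some $B\in\cX$. A nonzero vector of $B\cap G_h$ is mapped into $\pi(A\cap G_h)$, so it spans $A\cap G_h$. Hence $B=A$, and $|\cX'|=(1-o(1))|\cX|$.

The family $\cX'$ is $t$-intersecting. It is also $r$-critical, because each $\pi G_h$ meets every member of $\cX'$, and each hyperplane of $\pi A$ intersects some $\pi G_h$ trivially.

Now suppose that \eqref{eq:goal} holds for $\cX'$, with a subspace $M$. Let $A_1,\dots,A_4$ be independent uniformly random members of $\cX$. A hyperplane of $M$ contains at most $4q^{(r-1)k}$ members of $\cX'$. So the images of $A_1,A_2,A_3$ lie in a common hyperplane of $M$ with probability $O(q^{k+r-3k})+o(1)=o(1)$. Hence whp
\[
\dim(A_1+A_2+A_3)\ge k+r\ge\dim(A_1+A_2+A_3+A_4).
\]
A suitable choice of $A_1,A_2,A_3$ gives \eqref{eq:goal} for $\cX$.
\end{proof}

Thus we assume $n=k+r+\ell$. If $(q,t)=(2,1)$, we still have $|\cX|\ge(1+\Omega(1))2^{rk}$.

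\begin{Lemma}\label{lem:pair}
There are subfamilies $\cX_1,\cX_2\subseteq\cX$ of size $\Omega(q^{rk})$ with the following properties.
\begin{itemize}
\item[\rm(i)] Either $\cX_1=\cX_2=\cX$, or $(q,t)=(2,1)$, $\cX_1=\cX[x]$ and $\cX_2=\cX\setminus\cX[x]$ for a point $x$.
\item[\rm(ii)] Fix $c>0$. Whp, a random member of either subfamily contains no point that lies in a proportion at least $cq^{-3}$ of the other subfamily.
\end{itemize}
\end{Lemma}

\begin{proof}
If $t=1$ and $q\ge3$, then $\Delta_1(\cX)\le[k]^{k-1}\le2^{-r}q^{rk}$.

Let $t\ge2$, let $x$ be a point, and fix $A\in\cX[x]$. There are at most $4q^{(t-2)(r+1)}$ subspaces $T$ of dimension $t-1$ with $x\subseteq T\subseteq A$. Every member through $x$ contains at least $[t-1]\ge q^{t-2}$ of them. The quotient of $\cX[T]$ by $T$ is a $1$-intersecting $r$-critical family of $(r+1)$-subspaces. By \eqref{eq:layer}, it has $O(q^{r(r+1)})$ members. Hence $\Delta_1(\cX)=O(q^{rk-r})$.

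In both cases we may take $\cX_1=\cX_2=\cX$, since $q=O(r)$. We do the same if $(q,t)=(2,1)$ and $\Delta_1(\cX)=o(|\cX|)$.

Otherwise $(q,t)=(2,1)$ and some point $x$ lies in $\Omega(|\cX|)$ members. Put $\cX_1=\cX[x]$ and $\cX_2=\cX\setminus\cX[x]$. Since $|\cX_1|\le[k]^{k-1}<2^{rk}$, both have size $\Omega(2^{rk})$. Two distinct points lie together in at most $[k]^{k-2}=o(2^{rk})$ members. So every point other than $x$ lies in a proportion $o(1)$ of $\cX_1$. For the same reason, only $O(1)$ points lie in a proportion at least $c/8$ of $\cX_2$. As $x$ lies in no member of $\cX_2$, (ii) follows.
\end{proof}

Let $A\in\cX_1$ and $B\in\cX_2$ be independent and uniformly random. The next lemma says that a small set of points of $B$ captures little of $A\cap B$.

\begin{Lemma}\label{lem:spread}
Let $\Lambda$ be a random set of points of $B$ such that $(B,\Lambda)$ is independent of $A$ and $\E|\Lambda|=o(q^{k-1})$. Let $\lambda$ be the number of points of $\Lambda$ that lie in $A$. Then $\E\min\{1,\lambda/[t]\}=o(1)$. The same holds with $A$ and $B$ interchanged.
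\end{Lemma}

\begin{proof}
Suppose not. Form $\Lambda_0$ by keeping each point of $\Lambda$ independently with probability $1/[t]$. Then $\E|\Lambda_0|=o(q^r)$. Since $1-e^{-y}\ge\frac12\min\{1,y\}$ for $y\ge0$, the set $\Lambda_0$ contains a point of $A$ with probability at least $2\theta$, for some constant $\theta>0$.

Apply Lemma \ref{lem:branch} to $\cX_1$, $\Lambda_0$ and $\theta$, with $m=\lfloor r/4\rfloor$. As $k=O(m)$, the number of exceptional members is at most $o(1)^m2^kq^{rk}=o(q^{rk})$. Put $S(A)=0$ for these members. It follows that $\Lambda_0$ contains a point of $S(A)$ with probability at least $\theta-o(1)$. In particular, $B$ meets $S(A)$ with at least this probability.

Now apply Lemma \ref{lem:branch} to $\cX_2$ and the random set of all points of $S(A)$, with parameters $m=4$ and $\theta/2$. This set has at most $q^{r/4}$ points. So the number of exceptional members is
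\[
O\big(q^r(2q^r)^{k-4}\big)=O\big(2^kq^{-3r}q^{rk}\big)=o(q^{rk}).
\]
We obtain subspaces $S'(B)\subseteq B$ of dimension at most $3$ such that $A$ meets $S'(B)$ with probability at least $\theta/2-o(1)$. Hence, with probability at least $\theta/4-o(1)$, the subspace $S'(B)$ meets a proportion at least $\theta/4$ of $\cX_1$. One of its points then lies in a proportion at least $\theta q^{-3}/4$ of $\cX_1$. This contradicts Lemma \ref{lem:pair}(ii).
\end{proof}

Given $A$, let $y_1,y_2,\dots$ be independent uniformly random vectors of $A$. We condition on a few of them so that the next two become almost independent. This use of entropy is standard; see for example \cite{RT}.

\begin{Lemma}\label{lem:entropy}
There is $i\le k^{2/3}$ with the following property. Put $Y=(y_1,\dots,y_i)$, and let $\mu_Y$ be the distribution of $y_{i+1}$ given $Y$. Then there is a subspace $M=M(Y)$ such that $\E\|\mu_Y-u_M\|=o(1)$. Moreover, whp $A\subseteq M$ and $\dim M\ge k+r$.
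\end{Lemma}

\begin{proof}
Let $m=\lfloor k^{2/3}\rfloor$, and put $d_h=n\log q-H(y_h\mid y_1,\dots,y_{h-1})$, where $H$ denotes entropy. By symmetry,
\[
d_{h+2}-d_{h+1}=I(y_{h+1};y_{h+2}\mid y_1,\dots,y_h),
\]
so $0\le d_1\le d_2\le\cdots$.

By \eqref{eq:deg}, a given $2m$-tuple of rank $\rho$ equals $(y_1,\dots,y_{2m})$ with probability at most $q^{-2mk}[r+1]^{k-\rho}/|\cX_1|$. The expected rank is at least $2m-2mq^{2m-k}$. Since $[r+1]\le2q^r$, we get
\[
H(y_1,\dots,y_{2m})\ge2m(k+r)\log q-O(k).
\]
Therefore $d_1+\dots+d_{2m}\le2m\ell\log q+O(k)=O(k)$, and $d_{m+1}=O(k/m)$. Thus some $i<m$ satisfies $d_{i+2}-d_{i+1}=O(k/m^2)=o(1)$.

By Pinsker's inequality, the distribution of $(y_{i+1},y_{i+2})$ given $Y$ has expected $\ell^1$-distance $o(1)$ from $\mu_Y\times\mu_Y$. The sum $y_{i+1}+y_{i+2}$ is uniform in $A$, so its distribution given $Y$ is $\mu_Y$. Hence $\E\|\mu_Y*\mu_Y-\mu_Y\|=o(1)$. Lemma \ref{lem:idem} provides $M(Y)$; we put $M(Y)=V$ when it does not apply.

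If $A\not\subseteq M$, then at least half of the vectors of $A$ lie outside $M$. So whp $A\subseteq M$. Also, whp $Y$ is linearly independent. Summing over all linearly independent tuples $Y$, we bound the probability that $A\subseteq M$ and $\dim M<k+r$ by
\[
o(1)+\frac{q^{ni}}{q^{ki}|\cX_1|}\gb{k+r-1-i}{k-i}=o(1)+O\big(q^{i(\ell+1)-k}\big)=o(1).\qedhere
\]
\end{proof}

Apply Lemma \ref{lem:entropy} to $B$ as well, independently, to obtain $Y'$, $\mu'_{Y'}$ and $M'$. Choose $\eta=o(1)$ such that both expected distances are $o(\eta)$. A point $\langle v\rangle$ of $A$ is \emph{typical for $A$} if $\mu_Y(v)\le(1+\eta)u_M(v)$. Define typical points for $B$ in the same way. We have
\[
\mu_Y\{v:\mu_Y(v)>(1+\eta)u_M(v)\}\le(1+1/\eta)\|\mu_Y-u_M\|.
\]
So the expected number of atypical points of $A$ is $o(q^{k-1})$, and likewise for $B$. Thus Lemma \ref{lem:spread} applies to both sets of atypical points.

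Let $\nu$ be the number of points of $A\cap B$ that are typical for both $A$ and $B$. Since $A\cap B$ has at least $[t]$ points, Lemma \ref{lem:spread} gives $\E\min\{1,\nu/[t]\}=1-o(1)$. Therefore whp
\[
\E(\nu\mid Y,Y')\ge(1-o(1))[t].
\]
On the other hand, $\PP(v\in A\mid Y)=q^k\mu_Y(v)$, and $A$ and $B$ are independent given $Y$ and $Y'$. Summing over the points of $M\cap M'$ gives
\begin{equation}\label{eq:nu}
\E(\nu\mid Y,Y')\le\frac{(1+\eta)^2}{q-1}\,q^{2k-\dim(M+M')}.
\end{equation}
Comparing the two bounds, we find that whp
\begin{equation}\label{eq:key}
q^{2k-\dim(M+M')}\ge(1-o(1))(q^t-1).
\end{equation}

Suppose that $(q,t)\ne(2,1)$. Then $q^t-1\ge\frac32q^{t-1}$, so whp $\dim(M+M')\le2k-t=k+r$. By Lemma \ref{lem:entropy}, whp $M=M'$ and this subspace has dimension $k+r$. Since $M'$ is independent of $(A,M)$, some fixed value of $M'$ contains $A$ whp. As $\cX_1=\cX$, this proves \eqref{eq:goal}.

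\subsection{$(q,t)=(2,1)$}

We keep the notation of the previous subsection. Now $k+r=2k-1$, and \eqref{eq:key} says only that whp $\dim(M+M')\le2k$. Call a subfamily of $\cX$ \emph{large} if it has size $\Omega(2^{k(k-1)})$.

Suppose that a $(2k-1)$-subspace $Z$ contains a large subfamily. If $F\in\cX$ is not contained in $Z$, then $F\cap Z$ is a $1$-cover of this subfamily of dimension less than $k$. By Lemma \ref{lem:dense}(ii) and \eqref{eq:deg}, there are only $2^{O(k)}$ such members $F$, and \eqref{eq:goal} holds. So we may assume that
\begin{equation}\label{eq:nohyp}
\text{every $(2k-1)$-subspace contains $o(2^{k(k-1)})$ members of $\cX$.}
\end{equation}
In particular, $M$ and $M'$ equal any given $(2k-1)$-subspace with probability $o(1)$. We shall derive a contradiction.

\begin{Lemma}\label{lem:W}
Some $2k$-subspace $W$ contains $A$ whp.
\end{Lemma}

\begin{proof}
We first show that, for any $(2k-2)$-subspace $Z$, the members $F$ with $\dim(F\cap Z)\ge k-1$ do not form a large family. Suppose that they do. Only $O(2^{k(k-2)})$ of them lie in $Z$. Group the others according to the $(2k-1)$-subspace $F+Z$. By \eqref{eq:nohyp}, the groups can be divided into two classes with large unions. Members from different classes intersect inside $Z$. A $(k-1)$-subspace lies in at most $[k]$ members, so the intersections with $Z$ of each class have density $\Omega(1)$ in $\gb Z{k-1}$. This contradicts Lemma \ref{lem:dense}(ii).

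Whp, $M'$ takes a value $N$ such that $\dim N\ge2k-1$ and $\PP(\dim(M+N)\le2k)=1-o(1)$. If one of these values has dimension $2k$, we take it as $W$. Otherwise there are two distinct such values $N,N'$ of dimension $2k-1$. Whp, either $M=N+N'$ has dimension $2k$, or $M$ has dimension $2k-1$ and meets each of $N$ and $N'$ in a hyperplane.

If $\dim(N+N')>2k$, this leaves at most nine possibilities for $M$, all of dimension $2k-1$, contrary to \eqref{eq:nohyp}. So $W=N+N'$ has dimension $2k$, and $Z=N\cap N'$ has dimension $2k-2$. Whp, either $M\subseteq W$, or $M$ has dimension $2k-1$ and contains $Z$. In the second case whp $\dim(A\cap Z)\ge k-1$, so this case has probability $o(1)$ by the first paragraph.
\end{proof}

Suppose first that $\cX_1=\cX[x]$. Then the subspaces $F/x$, with $F\in\cX_1$ and $F\subseteq W$, have density $\Omega(1)$ in $\gb{W/x}{k-1}$. For $F'\in\cX_2$, the subspace $((F'\cap W)+x)/x$ meets all of them and has dimension at most $k$. By Lemma \ref{lem:dense}(ii), there are $2^{O(k)}$ possibilities for $F'\cap W$, all of dimension $k-O(1)$. Then \eqref{eq:deg} gives $|\cX_2|\le2^{O(k)}$, a contradiction.

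Hence $\cX_1=\cX_2=\cX$, and $\cY=\cX\cap\gb Wk$ contains all but $o(|\cX|)$ members of $\cX$. By \eqref{eq:nohyp}, whp $\dim(M+M')=2k$. On this event, \eqref{eq:nu} gives $\E(\nu\mid Y,Y')\le1+o(1)$. By Lemma \ref{lem:spread} with $t=1$, whp all points of $A\cap B$ are counted by $\nu$. It follows that whp $\dim(A\cap B)=1$.

We show that this is impossible. Take $A$ and $B$ independent and uniform in $\cY$, and put $\xi_g=\gb{\dim(A\cap B)}g$. By the Cauchy--Schwarz inequality,
\[
\E\xi_2=\sum_{S\in\gb W2}\frac{|\cY[S]|^2}{|\cY|^2}\ge\gb k2^2\Big/\gb{2k}2=\Omega(1).
\]
Consider the symmetric matrix indexed by $\gb Wk$ with entries $\gb{\dim(F\cap F')}{g}$. By \cite{Delsarte,FW86}, it has eigenvalue $\theta_0$ on the constant vectors, and its eigenvalues on their orthogonal complement are among $0,\theta_1,\dots,\theta_g$, where
\[
\theta_h=2^{h(k-g)}\gb{k-h}{g-h}\gb{2k-g-h}{k-g}.
\]
For $g=4$ and $h\ge1$ we have $\theta_h\le16\cdot2^{(k-4)(k+3)}=O(|\cY|)$. Hence
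\[
\E\xi_4\le\theta_0\Big/\gb{2k}k+O(1)=\gb k4^2\Big/\gb{2k}4+O(1)=O(1).
\]
Since $\xi_2^2=O(1+\xi_4)$, we obtain $\PP(\xi_2>0)\ge(\E\xi_2)^2/\E\xi_2^2=\Omega(1)$. This contradicts the fact that whp $\dim(A\cap B)=1$, and completes the proof of Theorem \ref{thm:stab}. \qed

\section{Proofs of Theorems \ref{thm:EL} and \ref{thm:main}}\label{sec:proofs}

Let $\dim Z=t+2i$ with $i\ge1$. Every $(t+i)$-subspace of $Z$ is a $t$-cover of $\cA(Z)$. If $\dim T<t+i$, then $\dim(S\cap T)<t$ for some $S\in\gb Z{t+i}$. When $i=r$ or $n\ge2k$, this $S$ extends to a member $F$ of $\cA(Z)$ with $F\cap T=S\cap T$. Hence $\tau_t(\cA(Z))=t+i$ in the situations of both theorems.

\begin{proof}[Proof of Theorem \ref{thm:EL}]
Suppose that $\tau_t(\cF)=k$ and $|\cF|\ge\gb{k+r}k\ge(1+1/q)q^{rk}$. The family $\cF$ is $r$-critical. Apply Theorem \ref{thm:stab} with $\varepsilon=1/8$. Alternative (ii) is excluded by the size of $\cF$. So some $(k+r)$-subspace $Z$ contains all but at most $q^{rk}/8$ members.

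If some member $F$ is not contained in $Z$, then Lemma \ref{lem:dense}(i) with $R=F\cap Z$ gives $|\cF|\le\big(\frac34+\frac18\big)\gb{k+r}k$. This is a contradiction, so $\cF=\gb Zk$.
\end{proof}

For Theorem \ref{thm:main}, put $j=s-t$ and $a=n-2k$, and define
\[
\beta_i=\gb{t+2i}i,\qquad
\kappa_i=\beta_i\gb{n-t-i}{r-i}\ \ (j\le i\le r),\qquad
\lambda_i=\beta_i[r+1]^{j-i}\gb{n-s}{k-s}\ \ (0\le i\le j).
\]
Let $K=\max\{\kappa_j,\kappa_r\}$. Note that $|\cA(Z)|\le\kappa_i$ if $\dim Z=t+2i$, with equality if $i=r$, and that
\begin{equation}\label{eq:kappa}
q^{rk+(r-i)(a-i)}\le\kappa_i\le16\,q^{rk+(r-i)(a-i)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $s=k$ is Theorem \ref{thm:EL}. Let $s<k$. Then \eqref{eq:range} forces $t\ge2$. Suppose that there is a sequence of counterexamples $\cF$ with $q+k\to\infty$, and use the conventions of Section \ref{sec:stab}. By \eqref{eq:range}, we have $r<t+j$ or $r<jt$. Consequently,
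\begin{equation}\label{eq:dich}
\text{if $q^t=O(1)$, then $k=O(j)$ and $j\to\infty$.}
\end{equation}
Since $\cF$ has maximum size, Lemma \ref{lem:est}(iii) gives $|\cF|\ge(1-o(1))K$.

Take $\cX_0,\dots,\cX_r$ from Lemma \ref{lem:peel}. By \eqref{eq:layer}, $|\cX_i|\le C_0\beta_i$ for $i\ge1$. By \eqref{eq:small} and by direct counting,
\[
|\cF[\cX_i]|\le|\cX_i|\,\lambda_i/\beta_i\quad(i<j),\qquad
|\cF[\cX_i]|\le|\cX_i|\,\kappa_i/\beta_i\quad(i\ge j).
\]

\medskip\noindent\emph{Step 1: the layers with $i<j$ contribute at most $(\frac34+o(1))K$ members.}
If $j\to\infty$, then by Lemma \ref{lem:est}(ii) their contribution is at most
\[
\lambda_0+C_0K\sum_{0<i<j}(3/4)^{i(j-i)}\le\big(\tfrac34+o(1)\big)K.
\]
Otherwise we may assume that $j$ is constant, and then $q^t\to\infty$ by \eqref{eq:dich}. If $|\cX_i|=o(\beta_i)$ for all $0<i<j$, the claim is clear. If not, take the largest $i<j$ with $|\cX_i|=\Omega(\beta_i)$. By Theorem \ref{thm:stab}, all but $o(\beta_i)$ members of $\cX_i$ lie in one $(t+2i)$-subspace. Thus $|\cX_i|\le(1+o(1))\beta_i$. By Lemma \ref{lem:dense}(i), $\cX_i$ has no $t$-cover of dimension less than $t+i$. So all lower layers are empty, by Lemma \ref{lem:peel}(iii). The contribution is at most $\lambda_i+o(K)\le(\frac34+o(1))K$.

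\medskip\noindent\emph{Step 2: $\cF$ has a dense family of $t$-covers.}
By Step 1, the layers with $i\ge j$ contribute $\Omega(K)$ members. By Lemma \ref{lem:est}(i), the indices at distance more than $D$ from both $j$ and $r$ contribute $O(0.92^DK)$. So a single layer $i\ge j$ contributes $\Omega(K)$. For this $i$ we have $\kappa_i=\Omega(K)$ and $|\cX_i|=\Omega(\beta_i)$.

By \eqref{eq:dich}, $q+t+i\to\infty$. So Theorem \ref{thm:stab} gives a $(t+2i)$-subspace $Z$ that contains all but $o(\beta_i)$ members of $\cX_i$. Let $\cC$ be the set of $t$-covers of $\cF$ in $\gb Z{t+i}$. We claim that
\begin{equation}\label{eq:non}
\sum_{S\in\gb Z{t+i}\setminus\cC}|\cF[S]|=o(K).
\end{equation}
If $i=r$, the sum is $0$. Let $i<r$. By \eqref{eq:noncover}, the sum is at most
\[
\frac{[r+1][r-i]}{[n-t-i]}\,\kappa_i\le2q^{-(t+a)}K.
\]
This is $o(K)$ unless $q^t=O(1)$. In that case $i\to\infty$ by \eqref{eq:dich}. Moreover, $\kappa_i=\Omega(\kappa_r)$ and \eqref{eq:kappa} give $a\ge i-O(1)$, so $a\to\infty$. This proves \eqref{eq:non}. Since $|\cF[\cX_i]|=\Omega(K)$, it follows that $|\cC|=\Omega(\beta_i)$.

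\medskip\noindent\emph{Step 3: $\cF=\cA(Z)$.}
Suppose that some $F\in\cF$ lies outside $\cA(Z)$. Then $F\cap Z$ is a $t$-cover of $\cC$ of dimension less than $t+i$. By Lemma \ref{lem:dense}(i), we have $q^t=O(1)$ and $|\cC|\le\frac34\beta_i$. So $k=O(i)$ and $i\to\infty$ by \eqref{eq:dich}. Also, \eqref{eq:non} gives
\[
|\cF\cap\cA(Z)|\le\big(\tfrac34+o(1)\big)K.
\]

By Lemma \ref{lem:dense}(ii), the members outside $\cA(Z)$ have only $q^{O(k)}$ different intersections $R$ with $Z$, all of dimension $t+i-O(1)$. Each such $R$ satisfies
\[
|\cF[R]|\le q^{O(k)}\kappa_i/\beta_i .
\]
If $i=j$, this follows from \eqref{eq:small}. If $i>j$, then $\kappa_i=\Omega(\kappa_j)$ and \eqref{eq:kappa} give $(i-j)(i+j-r-a)\ge-O(1)$. Hence $n=O(k)$, and the bound follows by counting all $k$-subspaces through $R$.

As $\beta_i\ge q^{i^2}$ and $k=O(i)$, we get $|\cF\setminus\cA(Z)|=o(K)$. Thus $|\cF|\le(\frac34+o(1))K$, a contradiction.

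\medskip
Therefore $\cF\subseteq\cA(Z)$. Since $\tau_t(\cA(Z))=t+i\ge s$ and $\cF$ has maximum size, $\cF=\cA(Z)$. Finally, $\kappa_i\ge|\cF|\ge(1-o(1))K$, so $i\in\{j,r\}$ by Lemma \ref{lem:est}(i). Hence $\cF$ is not a counterexample.
\end{proof}

\appendix
\section{Technical estimates}\label{sec:app}

We use the notation of Section \ref{sec:proofs}.

\begin{Lemma}\label{lem:est}
Let $1\le j<r$ and $a\ge1$, and assume \eqref{eq:range}.
\begin{itemize}
\item[\rm(i)] $\kappa_i\le0.92^{(i-j)(r-i)}K$ for $j\le i\le r$.
\item[\rm(ii)] $\lambda_0\le\frac34K$, and $\lambda_i\le(\frac34)^{i(j-i)}K$ for $0<i<j$.
\item[\rm(iii)] As $q+k\to\infty$, the larger of the families $\cA(Z)$ with $\dim Z=t+2j$ and $\dim Z=t+2r$ has size $(1-o(1))K$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $q<[h+1]/[h]\le q+1$ for $h\ge1$. Hence, for $i\ge1$,
\[
\frac{\beta_{i-1}\beta_{i+1}}{\beta_i^2}
=\frac{[t+2i+2]}{[t+2i]}\cdot\frac{[t+2i+1]}{[t+2i-1]}\cdot\frac{[i]}{[i+1]}\cdot\frac{[t+i]}{[t+i+1]}
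\ge\frac{q^4}{(q+1)^2}\ge\frac{16}9 .
\]
We use the following fact. If a positive sequence satisfies $z_{i-1}z_{i+1}\ge cz_i^2$ for $u<i<v$, then $z_i\le c^{-(i-u)(v-i)/2}\max\{z_u,z_v\}$.

(i) For $j<i<r$,
\[
\frac{\kappa_{i-1}\kappa_{i+1}}{\kappa_i^2}
=\frac{\beta_{i-1}\beta_{i+1}}{\beta_i^2}\cdot\frac{[r-i]}{[r-i+1]}\cdot\frac{[n-t-i+1]}{[n-t-i]}
\ge\frac{q^5}{(q+1)^3}\ge\frac{32}{27},
\]
and $\sqrt{27/32}<0.92$.

(ii) If $s>r$, then $[r+1]^j\le q^{js}/(q-1)$ and $\beta_j\ge(1+1/q)q^{js}$. So $\lambda_0\le\frac23\kappa_j$.

Otherwise $j(t-1)>(r-j)a$. Put $P=\prod_{h=1}^r(1-q^{-h})^{-1}$. Then $\kappa_r\ge(1-q^{-k})Pq^{rk}$, while
\[
\lambda_0\le Pq^{j(r+1)+(r-j)(k+a)}=Pq^{rk-j(t-1)+(r-j)a}\le Pq^{rk-1}.
\]
So $\lambda_0\le\frac23\kappa_r$.

Since $\lambda_j=\kappa_j$ and $\lambda_{i-1}\lambda_{i+1}\ge\frac{16}9\lambda_i^2$, the second assertion follows.

(iii) Let $\dim Z=t+2j$ and $S\in\gb Zs$. A random $k$-subspace through $S$ meets $Z$ in more than $S$ with probability at most $[j][r-j]/[n-s]\le q^{-(t+a+r-j)}$. Hence
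\[
|\cA(Z)|\ge\big(1-q^{-(t+a+r-j)}\big)\kappa_j .
\]
This suffices if $q^{t+a+r-j}\to\infty$. Along a subsequence on which this quantity is bounded, we have $j\to\infty$. Then $\kappa_j=o(\kappa_r)$ by \eqref{eq:kappa}, and $K=\kappa_r$ is attained by $\dim Z=t+2r$.
\end{proof}

\end{document}
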